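\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PW}{\widetilde{P}_W}

\newtheorem{dref}{Definition}[section]
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{cor}[dref]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\Box$\par\medskip}

\title{A local obstruction to supersymmetry\\ for chains of oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}: H\'erau, Hitrik and Sj\"ostrand proved that a uniformly small interaction can destroy the supersymmetric structure of a chain of oscillators between two heat baths of different temperatures. We give a short algebraic proof, valid for arbitrary uncoupled potentials: for a suitable interaction, one mixed derivative of the phase would have to take two different values. A second elementary argument gives their more precise theorem on the eikonal equation, already for solutions of class $C^2$.

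\tableofcontents

\section{Introduction and statement of results}

The return to equilibrium of a stochastic system at low temperature is governed by the exponentially small eigenvalues of a second order semiclassical operator. These are much easier to compute when the operator is supersymmetric, that is, when it factors through a weighted de Rham differential. The standard examples are the Witten Laplacian \cite{Wit82,HeSj85} and the Kramers-Fokker-Planck operator \cite{HHS11}. H\'erau, Hitrik and Sj\"ostrand \cite{HHS13} showed that a system out of thermal equilibrium may have no such factorization. Our aim is to give a simple proof of their result.

We first recall their definition. Let $X$ be an open subset of $\R^N$ or a compact manifold, with a smooth positive density. Let $\delta$ be the adjoint of the exterior derivative $d$. It acts on multivector fields, and $\delta=-\mathrm{div}$ on vector fields. Given real smooth functions $\varphi,\psi$ and a smooth family of linear maps $A(x):T_x^*X\to T_xX$, put
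$$
d_{\varphi,h}=e^{-\varphi/h}\circ hd\circ e^{\varphi/h},\qquad
d_{\psi,h}^{A,*}=e^{\psi/h}\circ h\delta A^{\rm t}\circ e^{-\psi/h},
$$
acting on functions and on $1$--forms respectively.

\begin{dref}\label{def}
A semiclassical supersymmetric structure on $X$ for a real scalar second order operator $P=P(x,hD_x;h)$ is a factorization
\begin{equation}\label{fact}
P=d_{\psi,h}^{A,*}d_{\varphi,h},\qquad 0<h\le h_0,
\end{equation}
where $A$ may depend on $h$ in any way, and each of $\varphi,\psi$ equals a smooth $h$--independent function plus ${\cal O}(h)$ in $C^\infty(X)$. A non-semiclassical structure is a factorization {\rm (\ref{fact})} for the single value $h=1$.
\end{dref}

The following criterion is Theorem 1.2 of \cite{HHS13}. It holds in both settings.

\begin{theo}\label{crit}
The factorization {\rm (\ref{fact})} implies
\begin{equation}\label{kernel}
P(e^{-\varphi/h})=0,\qquad P^*(e^{-\psi/h})=0.
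\end{equation}
Conversely, when the smooth $\delta$--complex of $X$ is exact in degree $1$, {\rm (\ref{kernel})} implies {\rm (\ref{fact})} for some $A$.
\end{theo}

Two oscillators, each attached to its own heat bath, are described by the operator
\begin{multline}\label{PW}
\PW=\frac{\gamma}{2}\sum_{j=1}^2\alpha_j(-h\partial_{z_j})\cdot\Big(h\partial_{z_j}+\frac{2}{\alpha_j}(z_j-x_j)\Big)\\
+y\cdot h\partial_x-(\partial_xW(x)+x-z)\cdot h\partial_y
\end{multline}
on $\R^{6n}$, where $x_j,y_j,z_j\in\R^n$. The friction $\gamma$ and the temperatures $\alpha_jh/2$ are positive. The potential is
$$
W=W_0+\delta W,\qquad W_0(x)=W_1(x_1)+W_2(x_2),
$$
where $W_1$, $W_2$ and the interaction $\delta W(x_1,x_2)$ are real and smooth. The main result is the following.

\begin{theo}\label{main}
Let $\gamma>0$ and $W_1,W_2\in C^\infty(\R^n;\R)$ be arbitrary.
\begin{enumerate}
\item[i)] When $\alpha_1=\alpha_2$ or $\delta W\equiv0$, the operator $\PW$ has a semiclassical supersymmetric structure on $\R^{6n}$.
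\item[ii)] Let $\alpha_1\ne\alpha_2$ and $x_0\in\R^{2n}$. There is $\delta W\in C_0^\infty(\R^{2n})$, with arbitrarily small uniform norm and supported arbitrarily close to $x_0$, such that $\PW$ has no semiclassical supersymmetric structure on any neighborhood of $(x_0,0,x_0)$. In particular it has none on $\R^{6n}$.
\end{enumerate}
\end{theo}

This contains Theorem 1.3 of \cite{HHS13}, where non-existence is stated on $\R^{6n}$, for $\gamma=1$, a suitable double well $W_1$ and a suitable positive definite quadratic form $W_2$. The more precise statements of that paper, Theorem 3.1 and Corollary 3.2, are contained in Theorem \ref{eikthm} and Corollary \ref{eikcor} below.

{\it Remark}. As in \cite[Theorem 1.3]{HHS13}, smallness refers to the uniform norm. Our interactions create degenerate critical points of $W$, and we do not claim that they are small in $C^2$. The construction of \cite{HHS13} gives more on this point, since its interaction can be multiplied by any non-zero constant.

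The model (\ref{PW}) goes back to Eckmann, Pillet and Rey-Bellet \cite{EPR99}. Its supersymmetry for equal temperatures was found in \cite{HHS08}, and Rey-Bellet and Thomas \cite{RT00} studied the low temperature limit of the invariant measure. That the eikonal equation of a non-equilibrium system need not have a smooth solution of the relevant kind was pointed out by Graham and T\'el \cite{GT84}. The later works \cite{Mi16} and \cite[Appendix B]{BLM25} deal with a different question, namely the size of $A$ as $h\to0$ when (\ref{kernel}) is known to hold.

The proof in \cite{HHS13} is dynamical. It uses the stable manifold theorem and a trajectory from a minimum to a saddle point, propagates a Taylor expansion of the phase along this trajectory, and finds a singularity at the saddle point under a non-resonance condition. Our proof of Theorem \ref{main} involves neither trajectories nor eigenvalues. We show by comparing Taylor coefficients that at suitable critical points of $W$, the second derivatives of the phase in $x_j$ are those of $2W/\alpha_j$. If $W=s_1^2s_2^2$, where $s_j$ is a component of $x_j$, this applies along both axes, and the symmetry of mixed derivatives at the origin forces $\alpha_1=\alpha_2$.

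Several tools below are known. The proof of Theorem \ref{crit}, the phases in part i) and the vector field $\nu$ come from \cite{HHS13}. So do two devices in Section \ref{sec4}: keeping one oscillator at rest, and subtracting $2/\alpha_1$ times the potential from the phase. The trace condition (\ref{trace}) and the matrix identity (\ref{sim}) are familiar in weak noise asymptotics, see for instance \cite{Ry12}. The energy argument in Section \ref{sec4} is LaSalle's invariance principle, used for this model in \cite{RT00}.

In Section \ref{sec2} we prove Theorem \ref{crit}, derive the equation for the phase, and obtain part i) of Theorem \ref{main}. Part ii) is proved in Section \ref{sec3}. Section \ref{sec4}, which is not needed for Theorem \ref{main}, treats the eikonal equation by itself.

\section{Generalities on the factorization and on chains of oscillators}\label{sec2}

\begin{proof}[Proof of Theorem \ref{crit}]
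Fix $h$ and let $R=e^{-\psi/h}\circ P\circ e^{-\varphi/h}$. Then (\ref{kernel}) says that $R(1)=R^*(1)=0$, while (\ref{fact}) says that $R=\delta\widetilde A^{\rm t}d$ with $\widetilde A=h^2e^{-(\varphi+\psi)/h}A$. The second property clearly implies the first.

Conversely, assume that $R(1)=R^*(1)=0$, and let $S$ be the symmetric tensor given by the principal symbol of $R$. Then $V=R-\delta Sd$ is a vector field and $\delta V=R^*(1)=0$. By exactness, $V$ is the image under $\delta$ of a $2$--vector field $C$. In coordinates where the density is $dx$, this means that $V_k=-\sum_j\partial_jC_{jk}$ with $(C_{jk})$ antisymmetric. Hence $Vf=-\sum_{j,k}\partial_j(C_{jk}\partial_kf)$, and we take $\widetilde A^{\rm t}=S+C$.
\end{proof}

\paragraph{The equation for the phase.}
From now on we use the coordinates $w=(x,y,r)$, where $r=z-x$. Primes denote gradients, Hessians and Jacobian matrices. Let $D$ be the diagonal matrix with $Dw\cdot w=\gamma(\alpha_1|r_1|^2+\alpha_2|r_2|^2)$. Then
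$$
\PW=-\frac{h^2}{2}\,\partial_w\cdot D\partial_w+h\,b\cdot\partial_w-2n\gamma h,\qquad
b=(y,\ r-W'(x),\ -y-\gamma r).
$$
Since $\mathrm{div}\,b=-2n\gamma$, we have $\PW^*(1)=0$. The equation $\PW(e^{-\varphi/h})=0$ reads
\begin{equation}\label{full0}
b\cdot\varphi'+\frac12D\varphi'\cdot\varphi'=\frac h2\big(\tr(D\varphi'')-4n\gamma\big).
\end{equation}
Introduce
$$
G=\sum_{j=1}^2\frac{|y_j|^2+|r_j|^2}{\alpha_j},\qquad
\nu=b+DG'=(y,\ r-W'(x),\ -y+\gamma r).
$$
We have $\tr(DG'')=4n\gamma$ and $b\cdot G'+\frac12DG'\cdot G'=-\sum_j\frac2{\alpha_j}y_j\cdot\partial_{x_j}W$. With $\varphi=G+u_h$, the equation (\ref{full0}) therefore becomes
\begin{equation}\label{full}
\nu\cdot u_h'+\frac12Du_h'\cdot u_h'=\sum_{j=1}^2\frac{2}{\alpha_j}\,y_j\cdot\partial_{x_j}W+\frac h2\tr(Du_h'').
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} i)]
An $h$--independent function $u(x)$ solves (\ref{full}) if $\partial_{x_j}u=\frac2{\alpha_j}\partial_{x_j}W$ for $j=1,2$. Take $u=2W/\alpha_1$ when $\alpha_1=\alpha_2$, and $u=2W_1/\alpha_1+2W_2/\alpha_2$ when $\delta W\equiv0$. By the Poincar\'e lemma, Theorem \ref{crit} applies on $\R^{6n}$, with $\varphi=G+u$ and $\psi=0$.
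\end{proof}

\section{Non-existence of supersymmetric structures near a cross of critical points}\label{sec3}

Suppose that $\PW$ has a semiclassical supersymmetric structure on an open set. Then (\ref{full}) has a solution $u_h=u+{\cal O}(h)$ there. We call $u$ the {\it reduced phase} of the structure. Letting $h\to0$, we get
\begin{equation}\label{eik}
\nu\cdot u'+\frac12Du'\cdot u'=\sum_{j=1}^2\frac{2}{\alpha_j}\,y_j\cdot\partial_{x_j}W.
\end{equation}
By a {\it rest point} we mean a point $w_0=(x_0,0,0)$ with $W'(x_0)=0$.

\begin{prop}\label{first}
If $u$ is a $C^2$ solution of {\rm (\ref{eik})} near a rest point $w_0$, then $u'(w_0)=0$. If $u$ is a reduced phase, then also
\begin{equation}\label{trace}
\tr(Du''(w_0))=0.
\end{equation}
\end{prop}

\begin{proof}
At $w_0$ the field $\nu$ vanishes, and so do the right hand side of (\ref{eik}) and its gradient. Evaluating (\ref{eik}) at $w_0$ gives $\partial_ru=0$. Differentiating it there in $r$ and in $y$ gives $\partial_yu+\gamma\partial_ru=0$ and $\partial_xu-\partial_ru=0$. Thus $u'(w_0)=0$.

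For a reduced phase it follows that $u_h'(w_0)={\cal O}(h)$. Then (\ref{full}) gives $h\tr(Du_h''(w_0))={\cal O}(h^2)$, which implies (\ref{trace}).
\end{proof}

Write $x^i,y^i,r^i$, $1\le i\le 2n$, for the scalar coordinates. Put $a_i=\alpha_1$ for $i\le n$ and $a_i=\alpha_2$ for $i>n$.

\begin{prop}\label{second}
Let $u$ be a reduced phase near a rest point $w_0=(x_0,0,0)$, and assume that $W''(x_0)$ is diagonal, with entries $k_i\ge0$. Then
$$
\partial_{x^i}^2u(w_0)=\frac{2k_i}{a_i},\qquad 1\le i\le2n,
$$
and all other second derivatives of $u$ vanish at $w_0$.
\end{prop}

\begin{proof}
We may take $x_0=0$. Write the quadratic part of the Taylor expansion of $u$ as $\sum_ik_i(x^i)^2/a_i+q$. We must show that $q=0$. Since $u'(0)=0$, the terms of degree two in (\ref{eik}) give
\begin{equation}\label{quad}
\sum_i\Big(y^i\partial_{x^i}+(r^i-k_ix^i)\partial_{y^i}+(\gamma r^i-y^i)\partial_{r^i}\Big)q=-E,
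\end{equation}
where $E=\frac\gamma2\sum_la_l(\partial_{r^l}q)^2\ge0$. We denote the second derivatives of $q$ by subscripts. By (\ref{quad}), the coefficients of $(x^i)^2$, $(y^i)^2$ and $(r^i)^2$ in $E$ are
\begin{equation}\label{coef}
k_i\,q_{x^iy^i},\qquad q_{y^ir^i}-q_{x^iy^i},\qquad -\gamma q_{r^ir^i}-q_{y^ir^i},
\end{equation}
so these three numbers are non-negative.

If $k_i>0$, it follows that $q_{x^iy^i}\ge0$. If $k_i=0$, then $E$ has no $(x^i)^2$ term. Hence $q_{x^ir^l}=0$ for all $l$, and $E$ does not depend on $x^i$. The coefficient of $x^ir^i$ in (\ref{quad}) then gives $q_{x^iy^i}=-\gamma q_{x^ir^i}=0$. In both cases,
\begin{equation}\label{chain}
0\le q_{x^iy^i}\le q_{y^ir^i}\le-\gamma q_{r^ir^i}.
\end{equation}
But $\sum_ia_iq_{r^ir^i}=0$ by (\ref{trace}). So all the terms in (\ref{chain}) vanish, and so do the numbers (\ref{coef}). A non-negative quadratic form with zero diagonal is zero, hence $E=0$ and $q$ does not depend on $r$. Now the terms of (\ref{quad}) containing $r$ give $\partial_yq=0$. What remains is $y\cdot\partial_xq(x)=0$, so $q=0$.
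\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
After a translation in $x$ we may take $x_0=0$. Let $s_j$ be the first component of $x_j$. Choose $\chi\in C_0^\infty(\R^{2n})$ equal to $1$ near $0$, and for small $\varepsilon>0$ set
$$
\delta W(x)=\chi(x/\varepsilon)\big(W_0(0)-W_0(x)+s_1^2s_2^2\big).
$$
This function is ${\cal O}(\varepsilon)$ uniformly, and $|x|={\cal O}(\varepsilon)$ on its support. Near the origin,
$$
W=W_0(0)+s_1^2s_2^2 .
$$
Every point of the $s_1$--axis or the $s_2$--axis close to $0$ is thus a critical point of $W$, with a diagonal non-negative Hessian.

Suppose that a reduced phase $u$ exists near $w=0$, and let $F(s_1,s_2)$ be its restriction to the plane spanned by these two axes. For small $s_1,s_2$, Proposition \ref{second} gives
$$
\partial_{s_1}^2F(0,s_2)=\frac{4s_2^2}{\alpha_1},\qquad
\partial_{s_2}^2F(s_1,0)=\frac{4s_1^2}{\alpha_2}.
$$
Consequently,
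$$
\frac8{\alpha_1}=\partial_{s_2}^2\partial_{s_1}^2F(0,0)=\partial_{s_1}^2\partial_{s_2}^2F(0,0)=\frac8{\alpha_2},
$$
which contradicts $\alpha_1\ne\alpha_2$.
\end{proof}

\section{Non-existence of non-degenerate solutions of the eikonal equation}\label{sec4}

In terms of $\Phi=G+u$, the equation (\ref{eik}) is the eikonal equation of $\PW$,
\begin{equation}\label{eik0}
b\cdot\Phi'+\frac12D\Phi'\cdot\Phi'=0.
\end{equation}
It always has constant solutions. In Section \ref{sec3} these were excluded by (\ref{trace}), which comes from the next order in $h$. Here we assume instead that the Hessian is invertible at a minimum of the potential.

\begin{theo}\label{eikthm}
Let $\gamma>0$ and $\alpha_1\ne\alpha_2$. Let $M$ be a non-degenerate local minimum of $W_0$, and let $U$ be any open neighborhood of the corresponding rest point $\widetilde M$. There is $\delta W\in C_0^\infty(\R^{2n})$, arbitrarily small in $C^1$, whose support contains no critical point of $W_0$, such that {\rm (\ref{eik0})} has no solution $\Phi\in C^2(U)$ with $\Phi''(\widetilde M)$ invertible.
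\end{theo}

\begin{cor}\label{eikcor}
For the same $\delta W$, the operator $\PW$ has no semiclassical supersymmetric structure on $U$.
\end{cor}

Indeed, applying one orthogonal map to $x_1,y_1,r_1$ and another to $x_2,y_2,r_2$, we can make $W''(M)=W_0''(M)$ diagonal without changing the form of the equations. If $u$ were a reduced phase, Proposition \ref{second} would then give $(G+u)''(\widetilde M)>0$.

{\it Remark}. Theorem 3.1 of \cite{HHS13} is stated for the conjugated operator $e^{\varphi_0/h}\PW e^{-\varphi_0/h}$, where $\varphi_0=G/2+W_1/\alpha_1+W_2/\alpha_2$. A function $\varphi$ solves the eikonal equation of that operator exactly when $\Phi=\varphi+\varphi_0$ solves (\ref{eik0}). The hypothesis made there is $\varphi''(\widetilde M_+)>0$ at a non-degenerate minimum $\widetilde M_+$ of $\varphi_0$, and it implies $\Phi''(\widetilde M_+)>0$. Taking for $U$ the well $\Omega_+$ of $\varphi_0$ around $\widetilde M_+$, we obtain that theorem and its corollary, for every admissible choice of $W_1$ and $W_2$.

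To prove Theorem \ref{eikthm}, we surround $M$ by a sphere of critical points at height $c$ above $M$. The phase is constant on this sphere. On the other hand, it increases by $2c/\alpha_j$ when we reach the sphere from $M$ by moving only the $j$-th oscillator.

\paragraph{The interaction.}
We may assume that $M=0$ and $W_j(0)=0$. By the Morse lemma, there are coordinates $\xi_j=\xi_j(x_j)$ near $0\in\R^n$ in which $W_j=|\xi_j|^2$. Fix $g\in C^\infty(\R)$ with
$$
g(\tau)=\tau\ \hbox{ for }|\tau-1|\ge\tfrac12,\qquad g(1)=1,\qquad g'(1)=0,\qquad g'>0\ \hbox{ on }[0,1).
$$
For small $c>0$, put $W=c\,g(W_0/c)$ in the ball $|\xi|^2<2c$, and $W=W_0$ elsewhere. Then $\delta W=W-W_0$ is supported in the shell $c/2\le|\xi|^2\le3c/2$ and is ${\cal O}(\sqrt c)$ in $C^1$.

The only critical point of $W$ in ${\cal B}=\{|\xi|^2<c\}$ is $0$. On the connected sphere $\Sigma=\partial{\cal B}$ we have $W=c$ and $W'=0$. Let
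$$
H=W(x)+\tfrac12(|y|^2+|r|^2),\qquad K=\{w;\ x\in\overline{\cal B},\ H(w)\le c\},
$$
and take $c$ so small that the compact set $K$ lies in $U$.

\begin{prop}\label{axis}
Let $\Phi=G+u\in C^2(U)$ solve {\rm (\ref{eik0})} for this $W$, with $Q=\Phi''(0)$ invertible. Then the gradient of $v=u-2W/\alpha_1$ vanishes at every point $(x,0,0)$ with $x\in{\cal B}$ and $x_2=0$.
\end{prop}

\begin{proof}
Let $w(t)$, $t\le0$, be the integral curve of $\nu$ with $w(0)=(x,0,0)$. Since $\partial_{x_2}W=0$ when $x_2=0$, the curve stays in $\Pi=\{x_2=y_2=r_2=0\}$. Since $\nu\cdot H'=\gamma|r|^2$, we have $H(w(t))\le H(w(0))<c$. So $x(t)$ cannot reach $\Sigma$, and the curve exists and stays in $K$ for all $t\le0$. Its limit set as $t\to-\infty$ is invariant, and $H$ is constant and less than $c$ there. On that set we therefore have $r=0$, then $y=-\dot r=0$, and then $W'=-\dot y=0$. Hence $w(t)\to0$ as $t\to-\infty$.

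By (\ref{eik}),
$$
\nu\cdot v'+\frac12Dv'\cdot v'=\Big(\frac2{\alpha_2}-\frac2{\alpha_1}\Big)\,y_2\cdot\partial_{x_2}W .
$$
Both $y_2$ and $\partial_{x_2}W$ vanish on $\Pi$, so the right hand side has zero gradient there. Taking the gradient, we find that $p(t)=v'(w(t))$ solves the linear equation
\begin{equation}\label{ode}
\dot p=-L(w(t))\,p,\qquad L=(\nu')^{\rm t}+v''D=(b')^{\rm t}+\Phi''D.
\end{equation}
Moreover $p(t)\to0$ as $t\to-\infty$, by Proposition \ref{first}.

Let $B=b'(0)$. The terms of degree two in (\ref{eik0}) give $QB+B^{\rm t}Q+QDQ=0$, that is,
\begin{equation}\label{sim}
L(0)=-QBQ^{-1}.
\end{equation}
An eigenvalue $\lambda$ of $B$ satisfies $(\lambda^2+k)(\lambda+\gamma)+\lambda=0$ for some eigenvalue $k>0$ of $W''(0)$. Thus $\lambda\ne0,-\gamma$ and $\lambda+k/\lambda+1/(\lambda+\gamma)=0$, which forces $\mathrm{Re}\,\lambda<0$. So the spectrum of $L(0)$ lies in the open right half-plane, and
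$$
\|p\|^2=\int_0^\infty|e^{-sL(0)}p|^2\,ds
$$
defines a scalar product with $2\langle L(0)p,p\rangle=|p|^2$. By (\ref{ode}),
$$
\frac d{dt}\|p\|^2=-(1+o(1))|p|^2,\qquad t\to-\infty .
$$
Near $-\infty$ the function $\|p\|^2$ is therefore non-increasing. Its limit at $-\infty$ is $0$, so it vanishes there. Uniqueness for (\ref{ode}) gives $p(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eikthm}]
Suppose that $\Phi=G+u\in C^2(U)$ is a solution with $\Phi''(0)$ invertible. By Proposition \ref{first}, $u(x,0,0)$ has a constant value $u_\Sigma$ on $\Sigma$. The set ${\cal B}\cap\{x_2=0\}$ is connected, contains $0$, and its closure meets $\Sigma$. Proposition \ref{axis} and continuity therefore give
$$
u_\Sigma-u(0)=\frac{2c}{\alpha_1}.
$$
Exchanging the roles of the two oscillators, we also get $u_\Sigma-u(0)=2c/\alpha_2$. This contradicts $\alpha_1\ne\alpha_2$.
\end{proof}

\end{document}
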